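\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Bounded orthonormal sections from extreme points]
{Uniformly bounded orthonormal sections from extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $L$ be a positive line bundle on a compact K\"ahler manifold $M$. Shiffman proved that the spaces $H^0(M,L^k)$ contain uniformly bounded orthonormal systems with at least $\be\dim H^0(M,L^k)$ elements, for some $\be>0$. We give a short proof that works for every $\be<1$. It uses Cauchy's estimate, the parallelogram law and the growth rate of $\dim H^0(M,L^k)$, and it needs no information about the Szeg\H{o} kernel.
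\end{abstract}

\maketitle

\section{Introduction}

Ryll and Wojtaszczyk \cite{RW} found homogeneous polynomials on $\C^{m+1}$, one in each degree, whose $L^2$ and $L^\infty$ norms on the unit sphere are uniformly comparable. Bourgain found orthonormal bases of such polynomials for $m=1$ \cite{Bo1} and later for $m=2$ \cite{Bo2}. Homogeneous polynomials are the sections of the powers of $\mathcal O(1)\to\CP^m$, and Shiffman \cite{Sh} took up the problem for an arbitrary positive line bundle. The purpose of this note is to give an elementary proof of his main theorem, in the following form:

\begin{theo}\label{main}
Let $M$ be a compact complex manifold of dimension $m$, and let $(L,h)$ be a Hermitian holomorphic line bundle on $M$ with positive curvature $\Theta_h$. Give $M$ the K\"ahler form $\om=\frac i2\Theta_h$, and let $0<\be<1$. Then there is a constant $C$ such that, for every $k\in\Z^+$, the space $H^0(M,L^k)$ contains orthonormal sections $s^k_1,\dots,s^k_{n_k}$ with
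$$n_k\ge\be\dim H^0(M,L^k)\qquad\text{and}\qquad\|s^k_j\|_\infty\le C\quad(1\le j\le n_k)\,.$$
\end{theo}

The norms are defined in Section~\ref{background}. Theorem~1.1 of \cite{Sh} is this statement for some $\be>0$. Theorem~4.1 of \cite{Sh} adds that any $\be$ below a constant $\be_m$ will do (one may take $\be_1=.99564$), and that the sup norms obey an asymptotic bound depending only on $m$, $\be$ and $\vol(M)$. We recover such a bound for all $\be<1$ in Theorem~\ref{universal}.

We know of three earlier proofs. Shiffman places coherent states at the points of a lattice and estimates their Gram matrix by the off-diagonal asymptotics of the Szeg\H{o} kernel. He then orthonormalizes them with a power series for the inverse square root of that matrix, and applies a discrete Fourier transform. Marzo and Ortega-Cerd\`a \cite{MO} were the first to reach every $\be<1$. They follow the same plan with Fekete points, using an interpolation theorem and Jaffard's theorem on localized matrices. Recently Sun \cite{Su} obtained full orthonormal bases, that is, $\be=1$, by a long induction on scales which also starts from the decay of the kernel. (For $\CP^m$, see also \cite{GFR,WZZ}.) Sun's theorem is stronger than Theorem~\ref{main}, and we do not reprove it.

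All three proofs build localized sections, make them orthogonal, and then spread them out. We choose the sections one at a time instead. Orthogonality is then automatic, provided that a bounded section can be found in any prescribed subspace of large dimension. This is the content of our second result:

\begin{theo}\label{subspace}
For $(L,h)\to(M,\om)$ as above, there is a constant $C'$ such that, for every $k\in\Z^+$, every nonzero linear subspace $E\subset H^0(M,L^k)$ contains a section $s$ with
$$\|s\|_2=1\,,\qquad\|s\|_\infty\le C'\left(\frac{\dim H^0(M,L^k)}{\dim E}\right)^{1/2}.$$
\end{theo}

For the Fubini--Study metric on $\mathcal O(1)\to\CP^m$, the norms of a section are fixed multiples of the norms of the corresponding polynomial on the sphere. Theorem~\ref{subspace} therefore has the following consequence, whose case $\ep=1$ is the theorem of \cite{RW} and Corollary~1.3 of \cite{Sh}:

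\begin{cor}
Given $m\ge1$ and $\ep>0$, there is a constant $C$ with the following property. For all $k\in\Z^+$, every linear space of homogeneous polynomials of degree $k$ on $\C^{m+1}$ of dimension at least $\ep\binom{k+m}{m}$ contains a polynomial $P\ne0$ with $\|P\|_{L^\infty(S^{2m+1})}\le C\,\|P\|_{L^2(S^{2m+1})}$.
\end{cor}

To prove Theorem~\ref{subspace}, we maximize $\|s\|_2$ over the sections $s\in E$ with $|s|\le1$ on a net of mesh about $k^{-1/2}$. A maximizer is an extreme point of this convex set, so it has modulus $1$ at no fewer than $\dim E$ points of the net. Since $|s|$ varies slowly at the scale of the net, $s$ is bounded everywhere and has a large $L^2$ norm.

The individual ingredients are classical. The fact that an $n$-dimensional subspace of $\ell_\infty^N$ contains a unit vector with $n$ coordinates of modulus one is well known in Banach space theory; see Milman \cite{Mi} and Pietsch \cite{Pi}. The Bernstein-type inequality of Lemma~\ref{lip} and the use of a net to control the sup norm are also standard. The net estimate \eqref{net} appears, for example, in \cite[Lemma~2.2]{Su}. The closest precedents for Theorem~\ref{subspace} are the results of Kashin \cite{Ka} and Temlyakov \cite[Ch.~3]{Te} on flat trigonometric polynomials in subspaces of proportional dimension. Kushpel \cite{Ku} gives a version on homogeneous Riemannian manifolds, with a logarithmic loss in the sup norm. Our contribution is the observation that these tools suffice for Theorem~\ref{main}. The lemmas we need are all proved below.

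\section{Background}\label{background}

We take $M$ connected and $m\ge1$. Distances and open balls $B(p,r)$ refer to the K\"ahler metric $\om$, and volumes to $dV=\om^m/m!$. For $s\in H^0(M,L^k)$, we write $|s|$ for the pointwise norm in the metric $h^k$, and
$$\|s\|_\infty=\max_M|s|\,,\qquad\|s\|_2^2=\int_M|s|^2\,dV\,.$$
Orthogonality refers to the inner product of the norm $\|\cdot\|_2$. We set
$$d_k=\dim H^0(M,L^k)\,,\qquad v_k=\inf_{p\in M}\vol B\Big(p,\frac1{8\sqrt k}\Big)\,.$$

Since $\om/\pi$ represents $c_1(L)$, the Riemann--Roch and Kodaira vanishing theorems give $d_k\sim\pi^{-m}\vol(M)\,k^m$ as $k\to\infty$. As on any compact Riemannian manifold, small balls have asymptotically Euclidean volume: $\vol B(p,r)\sim\pi^mr^{2m}/m!$ as $r\to0$, uniformly in $p$. Hence
\begin{equation}\label{limit}
\lim_{k\to\infty}v_k\,d_k=\frac{\vol(M)}{64^m\,m!}>0\,.
\end{equation}

If $e_L$ is a local holomorphic frame of $L$ and $|e_L|_h^2=e^{-\phi}$, then $\om=\frac i2\partial\bar\partial\phi$. Given $p\in M$, make an affine change of holomorphic coordinates so that $p$ is the origin and the metric at $p$ is Euclidean. Taylor's formula then reads $\phi=2\operatorname{Re}Q(z)+|z|^2+O(|z|^3)$, where $Q$ is a holomorphic polynomial of degree at most $2$. Replacing $e_L$ by $e^Qe_L$ removes the first term, and we obtain
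\begin{equation}\label{frame}
\big|\,\phi(z)-|z|^2\,\big|\le A\,|z|^3\qquad\text{for }\ |z|\le\rho\,.
\end{equation}
Since $M$ is compact, we can start from finitely many charts and frames, so the constants $A,\rho>0$ can be taken independent of $p$.

Because $e^{1/2}<2$, we can fix $k_0$ such that
\begin{equation}\label{k0}
k^{-1/2}<\rho\,,\qquad\exp\Big(\frac12+\frac A{2\sqrt k}\Big)\le2\,,\qquad d_k>0\qquad\text{for }\ k\ge k_0\,.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{theproof}

The proof has three steps:
\begin{enumerate}
\item bound the Lipschitz constant of $|s|$;
\item find a flat section in a given subspace;
\item repeat step (2) in successive orthogonal complements.
\end{enumerate}

\subsection{Step 1: a Lipschitz bound}

\begin{lem}\label{lip}
If $k\ge k_0$ and $s\in H^0(M,L^k)$, then
$$\big|\,|s(x)|-|s(y)|\,\big|\le2\sqrt k\,\|s\|_\infty\,\dist(x,y)\qquad\text{for all }\ x,y\in M\,.$$
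\end{lem}

\begin{proof}
Let $p$ be a point with $s(p)\ne0$. In the coordinates and frame of \eqref{frame}, write $s=f\,e_L^{\otimes k}$ with $f$ holomorphic, so that $|s|=|f|\,e^{-k\phi/2}$. By \eqref{frame} and \eqref{k0}, we have $|f|\le2\|s\|_\infty$ on the ball $|z|\le k^{-1/2}$. Cauchy's estimate on the complex lines through the origin gives $|df(0)|\le2\sqrt k\,\|s\|_\infty$. Since $\phi$ and $d\phi$ vanish at the origin, the gradient of $|s|$ at $p$ is that of $|f|$, and its length is at most $2\sqrt k\,\|s\|_\infty$.

Now suppose that $|s(x)|>|s(y)|$. Integrating this bound along a shortest geodesic from $x$ to $y$, and stopping at the first zero of $s$ if there is one, we obtain the lemma.
\end{proof}

\subsection{Step 2: a flat section in every subspace}

\begin{prop}\label{flat}
If $k\ge k_0$, then every nonzero linear subspace $E\subset H^0(M,L^k)$ contains a section $s\ne0$ with
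$$\|s\|_\infty\le\frac4{\sqrt{v_k\dim E}}\;\|s\|_2\,.$$
\end{prop}

\begin{proof}
Put $r=1/(4\sqrt k)$, and let $\La\subset M$ be a maximal set of points with mutual distances at least $r$. The set $\La$ is finite, and every point of $M$ is within distance $r$ of it. By Lemma~\ref{lip}, every $s\in E$ satisfies $\|s\|_\infty\le\max_\La|s|+\frac12\|s\|_\infty$, that is,
\begin{equation}\label{net}
\|s\|_\infty\le2\max_\La|s|\,.
\end{equation}
The set $K=\{s\in E:\max_\La|s|\le1\}$ is therefore compact. Choose $s\in K$ with $\|s\|_2$ as large as possible, and let
$$\La_s=\{p\in\La:|s(p)|=1\}\,.$$

We claim that $\#\La_s\ge\dim E$. Vanishing at a point is one linear condition, so otherwise some nonzero $u\in E$ vanishes on $\La_s$. As $|s|<1$ at the remaining points of $\La$, both $s+\ep u$ and $s-\ep u$ belong to $K$ for small $\ep>0$. But
$$\|s+\ep u\|_2^2+\|s-\ep u\|_2^2=2\|s\|_2^2+2\ep^2\|u\|_2^2>2\|s\|_2^2\,,$$
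which contradicts the choice of $s$. This proves the claim.

By \eqref{net}, $\|s\|_\infty\le2$. Lemma~\ref{lip} then shows that $|s|$ is Lipschitz with constant $4\sqrt k=1/r$, so $|s|\ge\frac12$ on each ball $B(p,r/2)$ with $p\in\La_s$. These balls are disjoint, each has volume at least $v_k$, and there are at least $\dim E$ of them. Thus
$$\|s\|_2^2\ge\tfrac14\,v_k\dim E\,.$$
Together with $\|s\|_\infty\le2$, this is the desired estimate.
\end{proof}

Theorem~\ref{subspace} follows from Proposition~\ref{flat} and \eqref{limit}, after enlarging $C'$ to cover the finitely many $k<k_0$.

\subsection{Step 3: successive orthogonal complements}

Let $n_k=\lceil\be d_k\rceil\le d_k$. For $k\ge k_0$, we choose $s^k_1,\dots,s^k_{n_k}$ in order. When $j\le n_k$, the orthogonal complement of $s^k_1,\dots,s^k_{j-1}$ in $H^0(M,L^k)$ has dimension $d_k-(j-1)>(1-\be)\,d_k$. By Proposition~\ref{flat}, it contains a section $s^k_j$ with
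\begin{equation}\label{bound}
\|s^k_j\|_2=1\,,\qquad\|s^k_j\|_\infty\le\frac4{\sqrt{(1-\be)\,v_k\,d_k}}\,.
\end{equation}
These sections are orthonormal by construction, and by \eqref{limit} their sup norms are bounded independently of $k$. For $k<k_0$, take any $n_k$ orthonormal sections. This adds only finitely many sections to the family, so it remains uniformly bounded. The proof of Theorem~\ref{main} is complete.\qed

\section{Universal bounds}

The same sections satisfy a bound in which the geometry enters only through the dimension and the volume. Set
$$\kappa_m=4\cdot8^m\sqrt{m!}\,.$$

\begin{theo}\label{universal}
For every $\be\in(0,1)$, the sections of Theorem~\ref{main} can be chosen so that
$$\limsup_{k\to\infty}\ \max_{1\le j\le n_k}\|s^k_j\|_\infty\le\frac{\kappa_m}{\sqrt{1-\be}}\,\vol(M)^{-1/2}\,.$$
Moreover, there are sections $s^k\in H^0(M,L^k)$, defined whenever $d_k>0$, with $\|s^k\|_2=1$ and $\limsup_{k\to\infty}\|s^k\|_\infty\le\kappa_m\vol(M)^{-1/2}$.
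\end{theo}

\begin{proof}
For the first assertion, insert \eqref{limit} into \eqref{bound}. For the second, apply Proposition~\ref{flat} to $E=H^0(M,L^k)$ and use \eqref{limit} again.
\end{proof}

This contains Theorems~4.1 and~1.2 of \cite{Sh}, with $\be_m=1$. We have not optimized $\kappa_m$, and for moderate values of $\be$ the explicit construction in \cite{Sh} gives a smaller numerical bound.

\subsection{Metrics without positivity}

Unlike the proofs in \cite{Sh,MO,Su}, the argument does not need the curvature to be positive. Let $M$ be a compact complex manifold with any Hermitian metric, which we use to define distances and volumes. Let $h$ be any smooth metric on a holomorphic line bundle $L$ that is big, meaning that $\liminf d_k/k^m>0$. Then the conclusions of Theorems~\ref{main} and~\ref{subspace} still hold.

Indeed, the choice of frame in Section~\ref{background} now gives $|\phi(z)|\le A|z|^2$ in place of \eqref{frame}, so Lemma~\ref{lip} holds for large $k$ with $e^{A/2}$ in place of $2$. Take $r=1/(2e^{A/2}\sqrt k)$ and $v_k=\inf_p\vol B(p,r/2)$. Then $\liminf v_kd_k>0$, and Steps~2 and~3 apply as before.

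\subsection{Sharpness of Theorem \ref{subspace}}

The exponent $1/2$ cannot be lowered. Consider $\mathcal O(1)\to\CP^1$ with the Fubini--Study metric, and let $E\subset H^0(\CP^1,\mathcal O(k))$ be spanned by $1,z,\dots,z^{n-1}$. In terms of $t=|z|^2/(1+|z|^2)$ and $\theta=\arg z$, we have $dV=\frac12\,dt\,d\theta$ and $|z^q|_{h^k}^2=t^q(1-t)^{k-q}$. The monomials are orthogonal for both $dV$ and $t\,dV$, and the mean of $t$ for the density $t^q(1-t)^{k-q}$ is $(q+1)/(k+2)$. Hence every $s\in E$ with $\|s\|_2=1$ satisfies
$$\int_{\CP^1}t\,|s|^2\,dV\le\frac n{k+2}\,.$$
At least half the mass of $|s|^2$ then lies in the set $\{t\le2n/(k+2)\}$, whose area is at most $2\pi n/(k+2)$. It follows that $\|s\|_\infty^2\ge(k+2)/(4\pi n)$.

To reach $\be=1$ by successive choices, one would therefore have to keep the remaining subspace from concentrating. Sun's construction \cite{Su} maintains control of this kind.

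\end{document}
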